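# Orthogonal Access in One-Dimensional Convex Cellular Networks: From the Line to the Ring

Claude

*Autonomous unpublished manuscript*

## Abstract

Maleki and Jafar proved that greedy orthogonal access achieves the sum degrees of freedom (DoF) of every convex cellular network on a line. We extend their theorem to convex networks on a ring, which in general lie outside the later chordal bipartite theory.

If α is the long-run density of the greedy scheme and K is the circumference, then greedy access achieves ⌊Kα⌋ DoF and no scheme exceeds Kα. The lower value is exact whenever interference is reciprocal. The upper value is exact on all long rings if every link carries a message, and also under a one-way interference condition.

We also determine the capacity of index coding with symmetric neighboring interference, with parameters (K, D, U), for every K ≥ (D+1)² and in many smaller cases.

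## 1. Previous results

In topological interference management (TIM) [2], the transmitters know only which channel coefficients are nonzero.

**Lines.** Maleki and Jafar [1] showed that greedy orthogonal access achieves the sum-DoF of every convex network on a line. The strongest extension I know is due to Yi, Sun, Jafar and Gesbert [3]: time sharing among orthogonal schemes (TDMA) achieves the all-unicast DoF region if and only if the topology is chordal bipartite.

For a non-chordal topology, that theorem says only that *some* message set defeats TDMA. It does not decide whether TDMA is optimal for a given message set, or give the DoF. A ring generally has long chordless cycles and an imperfect conflict graph, so the arguments of [1, 3] do not apply. The four-cell counterexample in [1] is itself a convex ring.

**Rings.** The main case studied so far is the *uniform ring* R(K,d,u), where 1 ≤ u ≤ d and d+u ≤ K+1. Destination k ∈ ℤ_K wants one message from source k and hears sources k−u+1, …, k+d−1. This is the symmetric neighboring interference problem with D = d−1 and U = u−1. Write β for K divided by the sum-DoF. In index coding, β is the broadcast rate.

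- Maleki, Cadambe and Jafar [4] proved β ≥ d, with equality for the infinite network.
- Blasiak, Kleinberg and Lubetzky [5] solved d = u = 2 and some other circulant instances.
- Vaddi and Rajan proved β = d for u = gcd(K,d) [6] and gave upper bounds in general [7]. They list the problem for general finite K as open.

Related converses for imperfect conflict graphs appear in [8, 9].

## 2. Model and new results

A *periodic convex network* 𝒩 has disjoint, locally finite sets of sources and destinations on ℝ. Some source–destination pairs are *links*, and some links are *messages*. All these data are invariant under translation by 1. Every node has finitely many links and at least one message.

Convexity is as in [1]. If (s,t) is a link, then so is (s′,t) for every source s′ between s and t, and so is (s,t′) for every destination t′ between s and t. The same holds for messages.

The *ring* 𝒩_K is obtained by identifying points that differ by a multiple of the positive integer K. We always assume that no node is linked to two nodes that get identified. This holds for all large K. The model includes two special cases:

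- An arbitrary, irregular convex network on a circle is 𝒩₁, where 𝒩 is its unrolling.
- A finite convex network on a line is 𝒩₁, where 𝒩 consists of disconnected translates of it.

As in [3], the nonzero channel coefficients are fixed and unknown to the sources. Write Σ(𝒩_K) for the information-theoretic sum-DoF.

A message m = (s,t) *hears* m′ = (s′,t′) if (s′,t) is a link. Two messages *conflict* if at least one hears the other. They form a *one-way pair* if exactly one does. The network 𝒩 is *reciprocal* if it has no one-way pair. For example, source–destination pairs at arbitrary sites, with a common interference range, form a reciprocal network.

Write m ≤ m′ if s ≤ s′ and t ≤ t′. Write m ≺ m′ if, in addition, they do not conflict.

Let α = n/p, in lowest terms, be the long-run number of messages per unit length chosen by the greedy scheme of [1] on 𝒩. A *tight sequence* is a sequence of messages (c_j), j ∈ ℤ, with

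$$c_j\le c_{j+1},\qquad c_{j+n}=c_j+1,\qquad c_j\prec c_{j+p}.$$

Section 4 shows that α is a well-defined rational number and constructs a tight sequence from the greedy scheme.

**Theorem 1.** Let 𝒩 be a periodic convex network.

**(a)** From a suitable first message, greedy orthogonal access achieves ⌊Kα⌋ DoF on 𝒩_K, and

$$\lfloor K\alpha\rfloor\le \Sigma(\mathcal N_K)\le K\alpha .$$

So it always loses less than one DoF in total, and it is optimal whenever p divides K.

**(b)** If 𝒩 is reciprocal, then Σ(𝒩_K) = ⌊Kα⌋ for every K.

**(c)** Suppose that some tight sequence contains a one-way pair, or that every link is a message. Then Σ(𝒩_K) = Kα for all K ≥ K₀, where K₀ depends only on p.

**(d)** Suppose that every destination has just one message, or that every source does. Then TDMA achieves every tuple in the DoF region of 𝒩_K whose sum is an integer.

For a finite line network, the greedy scheme enters each translate at its first message. Hence α is the number of messages it picks in one copy. Part (a) with K = 1 is then exactly the main theorem of [1].

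For uniform rings we obtain explicit thresholds, and also exact values strictly between the two bounds.

**Theorem 2.** For R(K,d,u), put

$$q=\lfloor K/d\rfloor,\qquad \rho=\max\Big\{d,\ \frac{\min\{K,(q+1)u\}}{q}\Big\}.$$

Then β ≥ ρ. Equality holds if either

1. ρ = K/q, in which case orthogonal access is optimal, or
2. (K−ρ)² ≤ K(K−d−u).

**Corollary 3.** If u = d, then β = K/⌊K/d⌋ for every K. If u < d and K ≥ d²/(d−u), then β = d. In particular, β is determined for every K ≥ d².

For example, R(11,4,3) has sum-DoF exactly 22/9, while the bounds in Theorem 1(a) are 2 and 11/4. Of the 36 instances with K = 37 tabulated in [7], one is listed there as solved. Theorem 2 solves all except (d,u) = (7,6) and (9,7).

Theorem 8 below also characterizes the best linear scheme on uniform rings. The converses in Theorems 1 and 2 cover nonlinear schemes. Both theorems hold for the corresponding index coding problems as well.

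## 3. An entropy inequality

In the index coding problem associated with a TIM network, each destination knows all messages from the sources it does not hear. We use Jafar's theorem [2] that the capacity region of this problem contains the TIM DoF region.

Let x be a tuple in that capacity region, and write x(A) = ∑_{m∈A} x_m. The standard polymatroid bound (see [5]) gives a monotone submodular function r on sets of messages, with r(∅) = 0 and r ≤ 1, such that

$$r(A)=r(A\setminus\{m\})+x_m\quad\text{whenever } m\in A\text{ hears every message of }A. \tag{1}$$

To recall why, take a code with independent messages W and a broadcast Y of ℓ bits. Set

$$\ell\, r(A)=I(W_A;Y\mid W_{A^c})=H(W_A)+H(W_{A^c}\mid Y)-H(W\mid Y).$$

This function is submodular and at most ℓ. Its increment from A∖{m} to A is I(W_m;Y | W_{A^c}) ≥ 0. If m hears all of A, then W_{A^c} includes the side information of its destination. Fano's inequality and passage to a convergent subsequence give (1).

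Write r(A | B) = r(A∪B) − r(B). The next lemma holds in every network.

**Lemma 4.** Let q ≥ 1, and let Q₀, …, Q_q be disjoint sets of messages, indexed modulo q+1. Suppose that within each Q_j all messages hear one another. Draw an arc from e ∈ Q_{j−1} to m ∈ Q_j whenever e does not hear m. If the resulting digraph is acyclic, then

$$x(Q_0\cup\dots\cup Q_q)\le q.$$

*Proof.* Order V = ⋃Q_j so that every arc points forward. Fix m ∈ Q_j. Let A and B be the sets of elements that precede m in Q_j and in Q_{j−1}, respectively.

Each e ∈ Q_{j−1}∖B comes after all of A∪{m}, so it has no arc to that set. Thus e hears all of Q_{j−1}∪A∪{m}. By (1), deleting these elements lowers both r(Q_{j−1}∪A∪{m}) and r(Q_{j−1}∪A) by x(Q_{j−1}∖B). With submodularity, this gives

$$r(m\mid Q_{j-1}\cup A)=r(m\mid B\cup A)\ge r(m\mid \text{all predecessors of } m \text{ in } V).$$

Sum over all m and apply the chain rule on both sides. Since r(Q_j) = x(Q_j) by (1),

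$$r(V)\le\sum_j r(Q_j\mid Q_{j-1})\le\sum_j\big(r(V)-x(Q_{j-1})\big)=(q+1)r(V)-x(V).$$

Hence x(V) ≤ q·r(V) ≤ q. ∎

## 4. The greedy map and Theorem 1(a), (b), (d)

### 4.1 Consequences of convexity

The neighbors of a node are consecutive among the nodes of the other type. Indeed, a node lying between two neighbors of a also lies between a and one of them.

There is also a *crossing property*. If (s,t) and (s′,t′) are links with s < s′ and t′ < t, then (s,t′) and (s′,t) are links. For (s,t′), note that either t′ lies between s and t, or s lies between t′ and s′. The other case is symmetric. The same argument applies to messages.

Let a⁺ denote the rightmost neighbor of a node a. By the crossing property, a⁺ is nondecreasing in a among nodes of one type. If m = (s,t) ≤ m′ = (s′,t′), then m′ fails to hear m exactly when t′ > s⁺. Likewise, m fails to hear m′ exactly when s′ > t⁺. We obtain three facts.

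- **(F1)** Messages are closed under coordinatewise minimum. If two messages do not conflict, they are comparable under ≺.
- **(F2)** Let m₁ ≤ m ≤ m′ ≤ m₂. If m′ does not hear m, then m₂ does not hear m₁. If m does not hear m′, then m₁ does not hear m₂. In particular, m ≺ m′ implies m₁ ≺ m₂, and ≺ is transitive.
- **(F3)** The set {m′ : m ≺ m′} has a least element g(m), because it is nonempty, bounded below and closed under minimum.

The message g(m) is the one that the greedy scheme of [1] picks after m. The map g commutes with translation and is monotone by (F2).

Our assumption on K gives m ≺ m+K. So pairwise conflicting messages of 𝒩 remain distinct in the ring. Extend any DoF tuple x of 𝒩_K periodically to 𝒩. Then

$$x(A)\le1\quad\text{for every pairwise conflicting set }A. \tag{2}$$

To prove this, take a message of A with leftmost source and one with rightmost source. One of them hears the other, so it hears all of A. Remove it using (1) and repeat. This shows that x(A) = r(A) ≤ 1.

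### 4.2 Density, tight sequences and levels

There are finitely many messages modulo translation. Hence some message m₀ satisfies g^a(m₀) = m₀+b for positive integers a and b. Every message lies between two translates of m₀. By monotonicity, both coordinates of g^i(m) equal i/α + O(1) as i → ∞, where α = a/b. Thus α is well defined and rational.

Iterating g also shows that

$$m\prec m_1\prec\dots\prec m_i=m+B\quad\Longrightarrow\quad i\le\alpha B. \tag{3}$$

In particular, Kα ≥ 1.

To construct a tight sequence, take the coordinatewise minimum

$$c_j=\min\{g^i(m_0)+k:\ i\ge0,\ k\in\mathbb Z,\ ip+kn\ge j\}.$$

The coordinates of g^i(m₀)+k are (ip+kn)/n + O(1). So the minimum exists, and it is a message by (F1). Clearly c_j ≤ c_{j+1} and c_{j+n} = c_j+1.

The terms with i = 0 are redundant, since (0,k) can be replaced by (a,k−b). Monotonicity of g therefore gives g(c_j) ≤ c_{j+p}, so c_j ≺ c_{j+p}.

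The next lemma is a periodic form of Mirsky's decomposition of a poset into antichains.

**Lemma 5.** Let h and B be positive integers with h ≥ αB. There is an integer-valued function L on messages such that L(m+B) = L(m)+h, and L(m) < L(m′) whenever m ≺ m′.

*Proof.* Put

$$L(m)=\max\{i+kh:\ i\ge0,\ k\in\mathbb Z,\ g^i(m_0)+kB\le m\}.$$

The set is nonempty. Its defining condition implies i/α + kB ≤ C for a constant C depending on m. Since h ≥ αB, this gives i+kh ≤ hC/B, so L(m) is finite.

The translation rule is immediate. If m ≺ m′ and g^i(m₀)+kB ≤ m, then g^{i+1}(m₀)+kB ≤ g(m) ≤ m′. Hence L(m′) ≥ L(m)+1. ∎

By (F1), each level set of L is pairwise conflicting. The levels 0, …, h−1 together contain exactly one representative of each message modulo B.

### 4.3 Proof of (a)

Let q = ⌊Kα⌋, so qp ≤ Kn. Then g^q(c₀) ≤ c_{qp} ≤ c₀+K, and hence

$$c_0\prec g(c_0)\prec\dots\prec g^{q-1}(c_0)\prec c_0+K.$$

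These q greedy messages and all their translates by multiples of K form a chain under ≺. So they are orthogonal in the ring.

For the upper bound, apply Lemma 5 with B = pK and h = nK. The levels 0, …, nK−1 contain exactly p representatives of each ring message. Summing (2) over these levels gives pΣ(𝒩_K) ≤ nK. ∎

### 4.4 Proof of (b)

Apply Lemma 5 with B = K and h = q+1, where q = ⌊Kα⌋. Let Q_j be the image of level j in the ring. The sets Q₀, …, Q_q partition the ring messages. By reciprocity, the messages in each Q_j all hear one another.

Consider an arc of the digraph in Lemma 4. Given any lift m of its tail, lift its head to the message m′ with L(m′) = L(m)+1. Then m does not hear m′. By reciprocity they do not conflict. So (F1) and their levels force m ≺ m′.

A directed cycle has k(q+1) arcs for some k ≥ 1. It would therefore lift to a chain with k(q+1) steps from some m to m+kK. By (3), this gives q+1 ≤ Kα, which is false. The digraph is acyclic, and Lemma 4 gives Σ(𝒩_K) ≤ q. ∎

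### 4.5 Proof of (d)

By the crossing property, two incomparable messages would force both a source and a destination to have two messages. So the messages of 𝒩 are totally ordered. List them in order as m_j, j ∈ ℤ.

We use the classical wrap-around schedule. Define σ₀ = 0 and σ_{j+1} = σ_j + x_{m_j}. Serve m_j during [σ_j, σ_{j+1}) modulo 1. This is well defined on the ring because the total DoF is an integer.

If m_i and m_j conflict, with i < j, then m_i, …, m_j conflict pairwise by (F2). Thus σ_{j+1} − σ_i ≤ 1 by (2), and the two time slots are disjoint. ∎

## 5. Alignment on long rings: proof of Theorem 1(c)

If p = 1, part (a) suffices, so assume p ≥ 2. In a tight sequence, (F2) shows that c_i and c_j can conflict only if |i−j| < p.

### Case 1: a tight sequence contains a one-way pair

After reflecting the line if necessary, there are indices i < i′ < i+p such that c_{i′} does not hear c_i. By (F2) and periodicity,

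$$c_{j+p-1}\text{ does not hear }c_j\qquad\text{for all } j\in J:=i+n\mathbb Z. \tag{4}$$

We construct vectors v_j ∈ ℂ^p, periodic with period Kn. The vectors v₀, …, v_{p−1} are the standard basis, and

$$v_{j+p}=\kappa_jv_j+\gamma_jv_{j+p-1},\qquad \kappa_j\ne0,\qquad \gamma_j=0\ \text{ for } j\notin J. \tag{5}$$

*Closing the ring.* Store p consecutive vectors as the columns of a matrix, indexed by residue modulo p. Step j of (5) may rescale column j. If j ∈ J, it may also add a multiple of column j−1 to column j. It may also do nothing.

Since gcd(n,p) = 1, each of these column operations is available within any np consecutive steps. The operations are closed under inverses. They generate GL_p, because commutators of the cyclically adjacent column additions give all elementary column additions.

To have v_{Kn+j} = v_j for 0 ≤ j < p, we must reach one of the p cyclic permutation matrices after Kn steps. Each of these matrices is a product of at most C(p) of the operations, for some constant C(p). So this is possible when K ≥ pC(p). Extend the coefficients periodically.

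*Decoding.* For each j modulo Kn, send an independent symbol of message c_j along v_j. Fix k and let H = span(v_{k+1}, …, v_{k+p−1}). Any p consecutive vectors form a basis, so v_k ∉ H.

Solving (5) for v_j shows that v_j ∈ H for k−p+2 ≤ j ≤ k−1. For j = k−p+1, either j ∉ J and v_j ∈ H, or c_k does not hear c_j by (4). So all interference to symbol k lies in H and can be zero-forced.

The scheme delivers Kn symbols in p channel uses, which is Kα DoF.

### Case 2: every link is a message

Take a tight sequence c_j = (s_j,t_j). By Case 1, we may assume that it has no one-way pair.

We claim that c_i and c_{i+p−1} conflict for every i. If not, build a chain that advances the index by p−1 whenever the index is congruent to i modulo n, and by p otherwise. Since gcd(n,p) = 1, a short step occurs at least once in every n steps. The chain has density greater than n/p, contradicting (3).

By this claim, (F2) and the absence of one-way pairs, (s_i,t_j) is a link exactly when |i−j| < p.

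We now use the scheme for regular networks from [4, 10]. Suppose Kn ≥ 2p. Choose vectors w_j ∈ ℂ^{2p}, indexed modulo Kn, with any 2p of them independent. Source s_i sends one symbol to t_{i+p−1} along w_i, and another to t_{i−p+1} along w_{i+1}.

Destination t_j sees only the independent vectors w_{j−p+1}, …, w_{j+p}. At t_j, the first and last of these carry only its two desired symbols. The scheme delivers 2Kn symbols in 2p channel uses, again Kα DoF. ∎

Both constructions also work over a sufficiently large finite field, so they give index codes.

## 6. Uniform rings

### 6.1 The converse in Theorem 2

Place source k at k and destination k at k+½. This realizes R(K,d,u) as a convex ring with α = 1/d. Theorem 1(a) gives d ≤ β ≤ K/q.

Set a_j = ⌊jK/(q+1)⌋. For 0 ≤ j ≤ q, let Q_j consist of the first min{u, a_{j+1}−a_j} integers of [a_j, a_{j+1}). The gaps a_{j+1}−a_j differ by at most one, so these sets contain min{K,(q+1)u} messages in total. Within each set, all messages hear one another.

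In the digraph of Lemma 4, every arc advances at least d positions around the ring. A directed cycle with k(q+1) arcs would advance exactly kK < k(q+1)d positions, which is impossible. Hence x(⋃Q_j) ≤ q.

Averaging over the K rotations gives β ≥ min{K,(q+1)u}/q. This proves β ≥ ρ, and also equality under condition 1.

### 6.2 Linear schemes from plane curves

Let 𝔽 be an algebraically closed field whose characteristic does not divide K. For TIM, take 𝔽 = ℂ. For index coding, take the algebraic closure of a finite field, so that each code is defined over a finite subfield.

Assume w := K−d−u ≥ 0. From here on, n denotes a matrix size.

The next lemma is a form of the spectral correspondence [11]; compare [12]. We include a proof.

**Lemma 6.** Let F(λ,z) = λⁿ + ∑_{i=1}^n F_i(z)λ^{n−i}, where deg F_i ≤ iw. There is an n×n matrix B(z) of polynomials of degree at most w such that, at every point (λ₀,z₀),

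$$\dim\ker(\lambda_0I-B(z_0))\ge \operatorname{mult}_{(\lambda_0,z_0)}F.$$

*Proof.* Give λ weight w and z weight 1. Weighted degree is additive, so the irreducible factors of F, taken monic in λ, have the same form as F. Multiplicities add under products, and nullities add under direct sums. We may therefore assume that F is irreducible.

Let C be the smooth projective model of the curve F = 0, and let γ be its genus. The map z: C → ℙ¹ has degree n. Let P be its pole divisor. The function λ is integral over 𝔽[z], and λ/z^w is integral over 𝔽[1/z]. So the poles of λ are bounded by wP.

Choose a line bundle 𝓖 of degree γ−1 with no nonzero sections. For γ = 0 this is automatic. Otherwise one exists because the effective classes have dimension γ−1 in a Picard variety of dimension γ. By Riemann–Roch, H¹(𝓖) = 0 too.

The rank n bundle z_*𝓖 on ℙ¹ splits into line bundles and has no cohomology. It is therefore 𝒪(−1)ⁿ. Hence z_*(𝓖(P)) ≅ 𝒪ⁿ, and multiplication by λ defines a map 𝒪ⁿ → 𝒪(w)ⁿ. Let B(z) be its matrix.

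Let M be the module of sections of 𝓖(P) away from P. The cokernel of λ₀I − B(z₀) is M/(λ−λ₀, z−z₀)M. Since 𝓖(P) is a line bundle on a smooth curve, this cokernel has dimension

$$\sum_{c}\min\{\operatorname{ord}_c(\lambda-\lambda_0),\ \operatorname{ord}_c(z-z_0)\}, \tag{6}$$

where c runs over the points of C above (λ₀,z₀). This sum is the local intersection number of the curve with a general line through the point, which is the multiplicity of F. ∎

Call a polynomial *N-admissible* if it has the form

$$f(\lambda,y)=\lambda^{NK}+\sum_{i=1}^{NK}\ \sum_{id/K\le j\le i(K-u)/K}f_{ij}\,\lambda^{NK-i}y^j .$$

Let Δ be the triangle with vertices (K,0), (0,d) and (0,K−u). Then f is N-admissible exactly when its exponents lie in NΔ and the coefficient of λ^{NK} is 1. Define

$$\mu=\sup\Big\{\frac{\operatorname{mult}_{(1,1)}f}{N}:\ N\ge1,\ f\text{ is $N$-admissible}\Big\}.$$

A *linear scheme* consists of precoding matrices V_j and receiving matrices U_k. They must satisfy U_kV_k = I, and U_kV_j = 0 whenever destination k hears source j ≠ k.

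**Lemma 7.** An N-admissible polynomial with multiplicity ν at (1,1) gives a linear scheme with sum-DoF at least K/(K−ν/N).

*Proof.* Put n = NK and F(λ,z) = z^{−dn} f(z^dλ, z^K). The coefficient of λ^{n−i} in F is a polynomial of degree at most iw. For each ζ with ζ^K = 1, F has multiplicity at least ν at (ζ^{−d}, ζ).

Take B from Lemma 6 and write z^dB(z) = ∑_{e=d}^{K−u} A_e z^e. Let T be the block circulant matrix with K×K blocks defined as follows. Its diagonal blocks are I_n. Its block (k,k+e) is −A_e for d ≤ e ≤ K−u. All other blocks are zero. In particular, block (k,j) vanishes whenever destination k hears source j ≠ k.

The discrete Fourier transform makes T block diagonal, with blocks I − ζ^dB(ζ). Each has nullity at least ν, so rank T ≤ K(n−ν).

Factor T = UV with inner dimension rank T. The block rows of U and the block columns of V form a linear scheme. It delivers Kn symbols in at most K(n−ν) channel uses, and n/(n−ν) = K/(K−ν/N). ∎

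**Theorem 8.** If d+u ≤ K, the supremum of the sum-DoF of linear schemes over 𝔽 on R(K,d,u) is K/(K−μ).

*Proof.* Lemma 7 gives one inequality. For the other, take a linear scheme. By time sharing over rotations, assume that every source sends N symbols in ℓ channel uses.

Write the block matrix (U_kV_j) as I − A. Its rank is at most ℓ. The nonzero blocks of A are at positions (k, k+e mod K), with 0 ≤ k < K and d ≤ e ≤ K−u. Form A(y) by multiplying the blocks with k+e ≥ K by y, and put f = det(λI − A(y)).

Each term in the coefficient of λ^{NK−i} comes from disjoint cycles with i steps in total. Their total displacement lies in [id, i(K−u)] and equals K times the exponent of y. So f is N-admissible.

A determinant vanishes at a point to order at least the nullity of its matrix there. Hence mult_{(1,1)} f ≥ NK−ℓ, which gives ℓ/N ≥ K−μ. ∎

### 6.3 Achievability under condition 2

Assume that condition 2 holds and condition 1 fails. Then ε := K−ρ is positive and ε² ≤ Kw, so w ≥ 1. Also, either ρ = d, or ρ = (q+1)u/q with (q+1)u < K. By Lemma 7, it suffices to show μ ≥ ε.

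We use the following standard facts about toric surfaces [13]. The triangle Δ defines a normal projective surface X containing the torus with coordinates (λ,y), together with an ample Cartier divisor H.

- The self-intersection is H² = 2·area(Δ) = Kw.
- The sections of NH are the polynomials with exponents in NΔ.
- Each vertex of Δ corresponds to a torus-fixed point. A section is nonzero there exactly when its coefficient at that vertex is nonzero.
- The vertex monomials λ^K, y^d and y^{K−u} have no common zero on X.
- Since Δ is a triangle, every curve on X is ℚ-Cartier and numerically a rational multiple of H.

**Step 1. There is an irreducible curve Γ ⊂ X, of multiplicity ν ≥ 1 at (1,1), with H·Γ = νε.**

Suppose Γ is parametrized birationally by polynomials λ(τ) and y(τ). Substitute them into the three vertex monomials. Then H·Γ is the largest of the three degrees minus the degree of their greatest common divisor.

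If ρ = d, take λ = y = τ. Then ν = 1 and H·Γ = K−d = ε.

Otherwise take

$$\lambda=-(\tau+\tau^2+\dots+\tau^q),\qquad y=\tau^{q+1}.$$

Curves of this kind appear as negative curves on blown-up toric surfaces in [14]. The parametrization is birational because τ = (λ−y)/(λ−1). By formula (6), the multiplicity at (1,1) is ν = deg gcd(λ−1, y−1) = q.

Since (q+1)u < K, the largest degree of a vertex monomial is (q+1)(K−u). Since (q+1)d > K, their greatest common divisor is τ^K. Thus H·Γ = qK − (q+1)u = qε.

**Step 2. An ample divisor on the blow-up.**

Blow up the smooth point (1,1). Let E be the exceptional curve and Γ′ the strict transform of Γ. Write H also for its pullback. Numerically, Γ′ ≡ (νε/H²)H − νE.

For rational θ with 0 < θ < ε, put

$$D_\theta=H-\theta E\equiv\frac{\theta}{\nu}\,\Gamma'+\Big(1-\frac{\theta\varepsilon}{H^2}\Big)H .$$

Both coefficients on the right are positive, because θε < ε² ≤ H². So D_θ has positive intersection with every irreducible curve other than E and Γ′. In addition,

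$$D_\theta\cdot E=\theta>0,\qquad D_\theta\cdot\Gamma'=\nu(\varepsilon-\theta)>0,\qquad D_\theta^2=H^2-\theta^2>0.$$

The Nakai–Moishezon criterion [15] says that a ℚ-Cartier divisor on a projective surface is ample if it has positive square and positive intersection with every irreducible curve. Hence D_θ is ample.

**Step 3. An admissible polynomial.**

Some multiple ND_θ is generated by its global sections. So it has a section that is nonzero at the fixed point of the vertex (K,0). After scaling, this section is an N-admissible polynomial with multiplicity at least Nθ at (1,1).

Thus μ ≥ θ. Letting θ tend to ε gives μ ≥ ε, and hence β ≤ K−μ ≤ ρ. This completes the proof of Theorem 2. ∎

### 6.4 Proof of Corollary 3

If u = d, then (q+1)u > K, so ρ = K/q and condition 1 holds.

Suppose u < d and K(d−u) ≥ d². Since (q+1)d > K, we get (q+1)(d−u) > d. This says (q+1)u < qd, so ρ = d. Condition 2 is then exactly the inequality K(d−u) ≥ d². ∎

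## 7. What remains open

For a convex ring outside the exact cases above, we determine the sum-DoF only to within less than one. Theorem 1(d) does not describe DoF tuples with non-integer sum.

For each fixed (d,u), at most finitely many K fall outside Theorem 2. For these, Theorem 8 reduces the linear problem to computing μ, but we do not evaluate μ or prove a matching nonlinear converse.
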